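# Compactness for the renormalized Dirichlet energy of circle-valued maps: a proof with one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaia and Rivière proved a compactness theorem for circle-valued maps of bounded renormalized Dirichlet energy on the disc. We give a short, self-contained proof. The singularities, interior and boundary alike, are counted by inserting one test function into Stokes' formula. The proof does not need their $H^{1/2}$ hypothesis on the boundary datum. It also shows that their finiteness hypothesis on the singular set holds automatically, as they conjectured.

## 1. Introduction

### 1.1 Setting

Let $D\subset\mathbb C$ be the unit disc and $\nabla^\perp=(-\partial_2,\partial_1)$. A *map* is an element $g\in W^{1,p}(D,S^1)$, for some $p>1$ that may depend on $g$. Its trace is denoted by $g_0$. The real vector field $j=-i\bar g\nabla g$ satisfies $\nabla g=igj$ and has a unique Hodge decomposition
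$$
j=\nabla^\perp a+\nabla b,\qquad \int_D a=0,\qquad b|_{\partial D}=0. \tag{1}
$$
The inverse stereographic projection of $e^ag$ is $u=(g\operatorname{sech}a,\,-\tanh a):D\to S^2$. The *renormalized Dirichlet energy* of [GR] is
$$
\mathcal E(g)=\frac14\int_D\big(|\nabla u|^2+|\nabla b|^2\big)
=\frac14\int_D\Big(\operatorname{sech}^2a\,\big(|\nabla a|^2+|j|^2\big)+|\nabla b|^2\Big). \tag{2}
$$

Suppose that $\mathcal E(g)<\infty$. Then $b\in H^1_0(D)$, so
$$
\int_D\nabla^\perp v\cdot\nabla b=0\qquad\text{for all }v\in H^1(D). \tag{3}
$$
Also $\tanh a\in H^1(D)$. Expanding $|j|^2$ in (2) and using (3) with $v=\tanh a$ gives, as in [GR],
$$
\mathcal E(g)=\frac12\int_D\operatorname{sech}^2a\,|\nabla a|^2+\frac14\int_D(1+\operatorname{sech}^2a)|\nabla b|^2. \tag{4}
$$

The singularities of $g$ are described by the functional
$$
\langle\mu,\phi\rangle=\int_{\partial D}h\phi-\int_D\nabla a\cdot\nabla\phi,\qquad h=-i\bar g_0\,\partial_\theta g_0. \tag{5}
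$$
We use it in two settings.

* **Interior setting.** Nothing is assumed about $g_0$. We take $\phi\in C_c^\infty(D)$ and omit all boundary integrals, so that $\mu=\Delta a$. The map has *isolated singularities* if $\mu=2\pi\sum m_i\delta_{x_i}$, with $m_i\in\mathbb Z$ and the distinct points $x_i$ forming a locally finite subset of $D$.
* **Boundary setting.** We assume $g_0\in W^{1,1}(\partial D)$ and take $\phi\in C^\infty(\overline D)$. The map has *finitely many singularities in $\overline D$* if $\mu$ is a finite sum of the same form with $x_i\in\overline D$.

These are the notions of [GR, Definition 2], by (3) and the identity $i\bar g\nabla^\perp g=\nabla a-\nabla^\perp b$. The degrees used there are $d_i=m_i$ at interior points and the even integers $d_i=2m_i$ at boundary points.

We write $\|\mu\|$ for the total variation, and norm $L^{2,\infty}$ by
$$\|X\|_{2,\infty}=\sup_{|E|>0}|E|^{-1/2}\int_E|X|.$$
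As in the proofs of [GR], weak convergence in $L^{2,\infty}=(L^{2,1})^*$ means weak-$*$ convergence.

### 1.2 Results

**Theorem A.** *Let $g_k$ be maps with $\limsup_k\mathcal E(g_k)<\infty$.*

*(a) Suppose that $(g_k)$ is bounded in $W^{1,p}(D)$ for some $p>1$. Then there is $g\in W^{1,p}(D,S^1)$ with $\nabla g\in L^{2,\infty}_{\rm loc}(D)$ such that, along a subsequence,*
$$
g_k\to g\ \text{a.e.},\qquad \nabla g_k\overset{*}{\rightharpoonup}\nabla g\ \text{in }L^{2,\infty}_{\rm loc}(D),\qquad \mathcal E(g)\le\liminf_k\mathcal E(g_k).
$$
*If the $g_k$ have isolated singularities, so does $g$.*

*(b) Suppose instead that all $g_k$ have the same trace $g_0\in W^{1,1}(\partial D,S^1)$. Then there is a map $g$ with trace $g_0$ and $\nabla g\in L^{2,\infty}(D)$ such that, along a subsequence,*
$$
g_k\to g\ \text{a.e.},\qquad \nabla g_k\overset{*}{\rightharpoonup}\nabla g\ \text{in }L^{2,\infty}(D),\qquad \mathcal E(g)\le\liminf_k\mathcal E(g_k).
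$$
*If the $g_k$ have finitely many singularities in $\overline D$, so does $g$.*

The main step is the following estimate, in which nothing is assumed about the singularities.

**Theorem B.** *Let $g$ be a map with $\mathcal E(g)<\infty$.*

*(a) In the interior setting, $\mu$ is a Radon measure on $D$, and for all $\zeta\in C_c^\infty(D,[0,1])$,*
$$\|\zeta\mu\|\le 2\mathcal E(g)+\int_D|\nabla a||\nabla\zeta|.$$

*(b) In the boundary setting, $\mu$ is a finite measure on $\overline D$, and*
$$\|\mu\|\le 2\mathcal E(g)+\|\partial_\theta g_0\|_{L^1(\partial D)}.$$

For a map with finitely many singularities in $\overline D$, part (b) gives $\pi\sum|d_i|\le 2\mathcal E(g)+\|\partial_\theta g_0\|_{L^1}$.

### 1.3 Previous work and what is new

Gaia and Rivière proved Theorem A for maps with isolated, respectively finitely many, singularities [GR, Theorem 1]. In (b) they also assume $g_0\in H^{1/2}$. They proved the bound $\sum|d_i|\le C(\mathcal E(g)+\|\partial_\theta g_0\|_{L^1})$ for maps with finitely many singularities, again assuming $g_0\in H^{1/2}$ if some singularity lies on $\partial D$ [GR, Theorem 2]. Theorems A and B contain both results. I know of no other proof of them.

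The proof in [GR] splits off the logarithmic singularities of $a$ and counts the interior ones through level sets, the coarea formula and a Poisson kernel limit (Lemmas 3 and 6). Boundary singularities are moved into the disc by a long stability argument, which uses $H^{1/2}$ liftings and the John–Nirenberg inequality (Lemmas 5 and 14). Compactness then requires a Hodge decomposition in $L^{2,1}$, a selection of good circles and a gluing argument (Lemmas 7, 11 and 13).

We keep their outline: bound the singularities, deduce an $L^{2,\infty}$ bound, and pass to the limit. None of the steps just listed is needed. The new point is that if $\rho\in H^1\cap L^\infty$ vanishes where $|a|$ is large, then $\rho g\in H^1$. Stokes' formula for $\rho g$ therefore has no singular terms. It allows us to use the test function $(\phi+\tanh a)\chi(a)$, where $\chi$ is a cutoff, and the term containing $\chi'$ has a favourable sign. No singularity has to be located, excised or moved.

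Section 2 and Section 3 contain the whole proof. Section 4 is not needed for it. There we prove the conjecture stated after Theorem 2 of [GR], answer a question from their Open problem 1, and recover their remaining main result, Theorem 3.

Test functions cut off in the values of the solution come from the theory of renormalized solutions [DMOP], and the sign argument is in the spirit of Kato's inequality [BP]. Formula (7) below is classical and is familiar from degree theory in $H^{1/2}$ [BM, Chapter 12]. Lemma 2 is also classical, and we include its proof. We freely use standard Sobolev calculus, including the fact that traces commute with Lipschitz compositions and with products of bounded functions.

## 2. Proof of Theorem B

Fix smooth even functions $\chi_n:\mathbb R\to[0,1]$, nonincreasing on $[0,\infty)$, with
$$\chi_n=1\text{ on }[-n,n],\qquad \chi_n=0\text{ outside }[-n-1,n+1],\qquad|\chi_n'|\le2.$$
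By (2), both $\nabla a$ and $j$ are square integrable on every set $\{|a|\le n\}$. In particular $\chi_n(a)\in H^1(D)$.

**Lemma 1.** *Let $\mathcal E(g)<\infty$, and let $v\in H^1\cap L^\infty(D,\mathbb R)$ vanish a.e. on $\{|a|>n\}$ for some $n$. In the interior setting, assume also that $v$ has compact support. Then*
$$\int_D\nabla a\cdot\nabla v=\int_{\partial D}hv.$$

*Proof.* Let $\eta=\chi_n(a)$. In the interior setting, multiply $\eta$ by a function in $C_c^\infty(D)$ that equals $1$ on the support of $v$. Then
$$v=v\eta=\Big(\frac{v+\eta}2\Big)^2-\Big(\frac{v-\eta}2\Big)^2.$$
So we may assume that $v=\rho^2$, where $\rho$ itself satisfies the hypotheses of the lemma.

Put $w=\rho g$. Then $\nabla w=g(\nabla\rho+i\rho j)\in L^2$, and
$$2\det\nabla w=2\operatorname{Im}\big(\overline{\partial_1w}\,\partial_2w\big)=\nabla^\perp v\cdot j.$$
By (1) and (3),
$$
\int_D\nabla a\cdot\nabla v=2\int_D\det\nabla w. \tag{6}
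$$

If $w\in H^1(D,\mathbb C)$ has trace $\sum c_me^{im\theta}$, then $\sum|m||c_m|^2<\infty$ and
$$
2\int_D\det\nabla w=2\pi\sum_{m\in\mathbb Z} m|c_m|^2. \tag{7}
$$
Indeed, for smooth $w$ both sides equal $\operatorname{Im}\int_{\partial D}\bar w\,\partial_\theta w$, and both sides are continuous on $H^1$.

In the interior setting $w$ has zero trace, and we are done. In the boundary setting its trace is $\rho g_0$. Viewing traces as functions of $\theta$, we get from Parseval's identity
$$
2\pi\sum_m\frac{\sin mt}{t}|c_m|^2=\int_0^{2\pi}\rho(\theta)\rho(\theta+t)\,\operatorname{Im}\Big(\bar g_0(\theta)\,\frac{g_0(\theta+t)-g_0(\theta)}t\Big)\,d\theta .
$$
Let $t\to0$. The left side tends to the right side of (7), by dominated convergence. On the right, the last factor tends to $h$ in $L^1$, because $g_0\in W^{1,1}$. Also $\rho(\cdot+t)\to\rho$ boundedly and in measure. So the right side tends to $\int_{\partial D}h\rho^2$. ∎

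*Proof of Theorem B.* In case (b), set $\zeta=1$. Take $\phi\in C^\infty(\overline D)$ with $\max|\phi|<1$, and put
$$\psi=\zeta\,(\phi+\tanh a)\in H^1\cap L^\infty(D).$$
Let $n$ be so large that $\tanh n>\max|\phi|$. Then $\phi+\tanh a$ has the sign of $a$ on $\{|a|\ge n\}$, and hence $\psi\chi_n'(a)\le0$ in $D$. Lemma 1 with $v=\psi\chi_n(a)$ gives
$$
\int_{\partial D}h\psi\,\chi_n(a)=\int_D\chi_n(a)\nabla a\cdot\nabla\psi+\int_D\psi\chi_n'(a)|\nabla a|^2\le\int_D\chi_n(a)\nabla a\cdot\nabla\psi .
$$
The function
$$\nabla a\cdot\nabla\psi=\nabla a\cdot\nabla(\zeta\phi)+\zeta\operatorname{sech}^2a\,|\nabla a|^2+\tanh a\,\nabla a\cdot\nabla\zeta$$
is integrable, and $a$ and its trace are finite almost everywhere. So dominated convergence removes the factors $\chi_n(a)$ as $n\to\infty$. Rearranging and using (5), we obtain
$$
\langle\mu,\zeta\phi\rangle\le\int_D\zeta\operatorname{sech}^2a\,|\nabla a|^2+\int_D\tanh a\,\nabla a\cdot\nabla\zeta-\int_{\partial D}h\zeta\tanh a .
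$$
The first term is at most $2\mathcal E(g)$, by (4). The second vanishes in case (b), and the third is absent in case (a). Since $|\tanh a|\le1$ and $|h|=|\partial_\theta g_0|$, the Riesz representation theorem gives both statements. ∎

## 3. Proof of Theorem A

**Lemma 2.** *Let $f\in W^{1,1}(D)$ satisfy $\big|\int_D\nabla f\cdot\nabla\phi\big|\le M\max|\phi|$ for all $\phi\in C^\infty(\overline D)$. Then $\|\nabla f\|_{2,\infty}\le2M/\sqrt\pi$.*

*Proof.* For $x\in D$, the Neumann function
$$N(x,y)=\frac1{2\pi}\log\big(|x-y|\,|1-\bar xy|\big)$$
satisfies $\Delta_yN=\delta_x$ in $D$ and $\partial_{\nu_y}N=1/(2\pi)$ on $\partial D$. Since $|1-\bar xy|\ge|x-y|$, we also have $|\nabla_xN|\le1/(\pi|x-y|)$.

Given $X\in C_c^\infty(D,\mathbb R^2)$, put
$$\phi(y)=\int_DN(x,y)\operatorname{div}X(x)\,dx=-\int_D\nabla_xN(x,y)\cdot X(x)\,dx.$$
Then $\phi\in C^\infty(\overline D)$, $\Delta\phi=\operatorname{div}X$ and $\partial_\nu\phi=0$. Integrating by parts, we get
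$$
\Big|\int_D\nabla f\cdot X\Big|=\Big|\int_D\nabla f\cdot\nabla\phi\Big|\le\frac M\pi\sup_{y\in \overline D}\int_D\frac{|X(x)|}{|x-y|}\,dx .
$$
The right side is continuous in $X\in L^3$. So the bound on $\int\nabla f\cdot X$ extends to bounded measurable $X$, by bounded a.e. approximation. Take $X=\nabla f/|\nabla f|$ on $E\cap\{\nabla f\ne0\}$ and $X=0$ elsewhere. For given $|E|$, the integral $\int_E|x-y|^{-1}dx$ is largest when $E$ is a disc centred at $y$, and then it equals $2\sqrt{\pi|E|}$. ∎

*Proof of Theorem A.* After discarding finitely many terms, $\mathcal E(g_k)$ is bounded. Then $u_k$ is bounded in $H^1$ and $b_k$ is bounded in $H_0^1$. By (1),
$$
\big||\nabla g_k|-|\nabla a_k|\big|\le|\nabla b_k|. \tag{8}
$$

*Step 1: bounds.* In case (b), Theorem B(b) and (5) show that Lemma 2 applies to $a_k$ with $M=2\mathcal E(g_k)+2\|h\|_{L^1}$. So $\nabla a_k$ is bounded in $L^{2,\infty}(D)\subset L^q(D)$, where $q=3/2$. By (8), so is $\nabla g_k$.

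In case (a), put $q=\min(p,3/2)$. By (8) and Poincaré's inequality, $a_k$ is bounded in $W^{1,q}(D)$. For $\zeta\in C_c^\infty(D,[0,1])$, Theorem B(a) shows that the compactly supported measures
$$\Delta(\zeta a_k)=\zeta\mu_k+2\nabla\zeta\cdot\nabla a_k+a_k\Delta\zeta$$
have bounded mass. By Lemma 2 applied to $\zeta a_k$, the sequence $\nabla a_k$ is bounded in $L^{2,\infty}_{\rm loc}(D)$. By (8), so is $\nabla g_k$.

*Step 2: the limit.* In both cases, Rellich's theorem gives a subsequence along which $g_k\to g$ and $a_k\to a$ weakly in $W^{1,q}(D)$ and a.e., while $b_k\rightharpoonup b$ in $H_0^1(D)$. Then $|g|=1$. In case (a) we have $g\in W^{1,p}$, and in case (b) the trace of $g$ is $g_0$. Bounded functions are dense in $L^{2,1}$, so the bounds of Step 1 give the stated weak-$*$ convergence of $\nabla g_k$.

Since $g_k\to g$ in every $L^r$ with $r<\infty$, the decomposition (1) passes to the limit. Thus $a$ and $b$ are the potentials of $g$. Hence $u_k\to u$ a.e., and therefore weakly in $H^1$. The first expression in (2) now gives $\mathcal E(g)\le\liminf\mathcal E(g_k)$.

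*Step 3: singularities.* By (5), $\langle\mu_k,\phi\rangle\to\langle\mu,\phi\rangle$ for each test function $\phi$. In case (b), if the $g_k$ have finitely many singularities, Theorem B shows that $\mu_k$ is a sum of a bounded number of terms $\pm2\pi\delta_x$ with $x\in\overline D$. Along a further subsequence the number of terms and their signs are constant, and the points converge. So $\mu$ is such a sum too. In case (a), the same argument applies on each disc $\{|z|<r\}$ with $r<1$. ∎

## 4. Complements

### 4.1 The hypotheses on the singular set are automatic

**Proposition C.** *Every map of finite energy has isolated singularities. If its trace is in $W^{1,1}(\partial D)$, it has finitely many singularities in $\overline D$.*

The second statement was conjectured in the remark following Theorem 2 of [GR]. By Theorem B, it reduces to the known quantization of Jacobians that are measures (see [JS], [BM]). We give the argument.

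*Proof.* In the interior setting, let $\Omega=D$ and $G=g$. In the boundary setting, let $\Omega=\mathbb C$ and extend $g$ by $G(z)=g_0(z/|z|)$ for $|z|>1$. Then $G\in W^{1,1}_{\rm loc}(\Omega,S^1)$.

The field $j_G=-i\bar G\nabla G$ satisfies $\operatorname{curl}j_G=\mu$ in $\Omega$. Indeed, $\int_Dj\cdot\nabla^\perp\phi=\int_D\nabla a\cdot\nabla\phi$ by (3), and in the boundary setting
$$-\int_{|z|>1}j_G\cdot\nabla^\perp\phi=-\int_0^{2\pi}\!\!\int_1^\infty h\,\partial_r\phi\,dr\,d\theta=\int_{\partial D}h\phi .$$

By Theorem B, $\mu$ is a Radon measure. Testing with radial functions gives, for each $x\in\Omega$ and a.e. $r$ with $B_r(x)\Subset\Omega$,
$$\mu(B_r(x))=\int_{\partial B_r(x)}j_G\cdot\tau=2\pi\deg\big(G|_{\partial B_r(x)}\big)\in2\pi\mathbb Z,$$
where $\tau$ is the unit tangent. Letting $r\to0$ gives $\mu(\{x\})\in2\pi\mathbb Z$. So the atoms form a locally finite set, and the nonatomic part $\mu'$ also gives these balls mass in $2\pi\mathbb Z$.

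Every point has a neighbourhood $V\Subset\Omega$ with $|\mu'|(V)<2\pi$. Hence $\mu'(B_r(x))=0$ for all $x\in V$ and a.e. $r<\operatorname{dist}(x,\partial V)$. Convolving with radial mollifiers shows that $\mu'=0$ in $V$. ∎

### 4.2 Traces in $H^{1/2}$

Open problem 1 of [GR] asks, among other things, whether a finite energy map with trace in $H^{1/2}$ can have infinitely many singular points accumulating at the boundary. The same test function shows that it cannot.

**Proposition D.** *Let $g$ have finite energy and trace $g_0\in H^{1/2}(\partial D)$, and let $U$ be the harmonic extension of $g_0$. Then the singularities of $g$ in $D$ satisfy*
$$2\pi\sum|m_i|\le3\mathcal E(g)+\tfrac32\|\nabla U\|_{L^2}^2.$$

*Proof.* Put $Y=\operatorname{Im}(\bar U\nabla U)$. Since $|U|\le1$, we have $|Y|\le|\nabla U|$. For $v\in H^1\cap L^\infty$, define
$$L(v)=\int_D\big(\nabla^\perp v\cdot Y+2v\det\nabla U\big).$$
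Since $\operatorname{curl}Y=2\det\nabla U$, the functional $L$ vanishes on $C_c^\infty(D)$.

Direct expansion gives $L(\rho^2)=2\int_D\det\nabla(\rho U)$, and $\rho U$ has the same trace as $\rho g$. Writing $v$ as a difference of squares as in Lemma 1, we deduce from (6) and (7) that
$$\int_D\nabla a\cdot\nabla v=L(v)$$
for every $v\in H^1\cap L^\infty$ that vanishes on some set $\{|a|>n\}$.

Take $v=\psi\chi_n(a)$, where $\psi=\phi+\tanh a$ with $\phi\in C_c^\infty(D)$ and $\max|\phi|<1$. For large $n$,
$$
\begin{aligned}
\int_D\chi_n(a)\big(\nabla a\cdot\nabla\psi-\nabla^\perp\psi\cdot Y-2\psi\det\nabla U\big)
&=\int_D|\psi\chi_n'(a)|\big(|\nabla a|^2-\nabla^\perp a\cdot Y\big)\\
&\ge-\int_{\{|a|>n\}}|Y|^2 .
\end{aligned}
$$
Here we used $|\psi\chi_n'(a)|\le4$ and $|\nabla a|^2-\nabla^\perp a\cdot Y\ge-|Y|^2/4$. Letting $n\to\infty$ gives $\int_D\nabla a\cdot\nabla\psi\ge L(\psi)=L(\tanh a)$. By (4),
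$$
\langle\Delta a,\phi\rangle\le2\mathcal E(g)-L(\tanh a)\le2\mathcal E(g)+\sqrt{2\mathcal E(g)}\,\|\nabla U\|_{L^2}+\|\nabla U\|_{L^2}^2 .
$$
Take the supremum over $\phi$, and use Proposition C and Young's inequality. ∎

### 4.3 Critical points

For completeness we recover [GR, Theorem 3]. By Proposition C, its hypothesis of isolated singularities can be dropped. Except for the last implication, the argument is essentially that of [GR].

**Proposition E.** *For a map of finite energy, the following are equivalent:*

1. *$g$ is weakly $S^1$-harmonic, that is, $\operatorname{div}j=0$;*
2. *$\frac{d}{dt}\big|_{t=0}\mathcal E(ge^{it\phi})=0$ for all $\phi\in C_c^\infty(D,\mathbb R)$;*
3. *$u$ is a (weakly) conformal harmonic map into $S^2$.*

*Proof.* We show that each condition is equivalent to $b=0$. For condition 1 this follows from $\Delta b=\operatorname{div}j$ and $b\in H_0^1$.

Replacing $g$ by $ge^{it\phi}$ leaves $a$ unchanged and replaces $b$ by $b+t\phi$. By (4), condition 2 says that $\int_D(1+\operatorname{sech}^2a)\nabla b\cdot\nabla\phi=0$ for all $\phi$. By density we may take $\phi=b$, so this holds exactly when $b=0$.

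Suppose that $b=0$. Away from the isolated points $x_i$, the function $a$ is harmonic. There $F=e^ag$ satisfies $\nabla F=F(\nabla a+i\nabla^\perp a)$, so $F$ is holomorphic. Near $x_i$, the function $\log|F|-m_i\log|z-x_i|$ is harmonic across $x_i$, so $F$ is meromorphic in $D$. Thus $u$ is a holomorphic map into the Riemann sphere, and hence is conformal and harmonic.

Conversely, the metric induced by $u$ is $\operatorname{sech}^2a\,(\nabla a\otimes\nabla a+j\otimes j)$. If $u$ is weakly conformal, the matrix with rows $\nabla a$ and $j$ is a.e. a multiple of an orthogonal matrix. Hence $|j|=|\nabla a|$. Comparing (2) with (4) gives $\int_D\operatorname{sech}^2a\,|\nabla b|^2=0$, so $b=0$. ∎
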